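\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{embedding_theorem}{Embedding Theorem~\ref{thm:embedding}}
\newtheorem*{flat_theorem}{Flat Kernel Theorem~\ref{thm:flat}}
\newtheorem*{pl_theorem}{PL Theorem~\ref{thm:PL}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ghat}{\widehat{\mathcal{G}}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Homeo}{\mathrm{Homeo}}
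\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\title{Groups of germs and actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group of germs of real analytic diffeomorphisms of the half-line is isomorphic to a group of homeomorphisms of the line, and so is the larger group of formal Puiseux series. For the group of smooth germs, the common kernel of all actions on the line is exactly the subgroup of flat germs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $r=0,1,\ldots,\infty,\omega$ let $\G^r$ denote the group of germs at $0$ of $C^r$ diffeomorphisms of $[0,\infty)$. The one-sided holonomy of a leaf in a codimension one foliation takes values in such a group. Each $\G^r$ is left-orderable. For $r\ge 1$ this follows from Thurston's stability theorem \cite{Thurston}, and for $r=0$ it is an observation of Navas; see \cite[\S~1.1]{DNR}. Thus every \emph{countable} subgroup of $\G^r$ acts faithfully on the line.

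Mann \cite{Mann} proved that the whole group $\G^0$ has no nontrivial action on the line, although it has the same cardinality as $\Homeo^+(\R)$. As far as we know, the corresponding problem for germs of diffeomorphisms has remained open. The analytic case is the delicate one. There are no germs with disjoint supports from which to build an obstruction. On the other hand, the obvious order on $\G^\omega$ does not come from an action on the line, since the intervals from $\lambda x$ to $\lambda x+x^2$ form an uncountable disjoint family. In this paper we decide in every regularity whether there is a faithful action: $\G^r$ embeds in $\Homeo^+(\R)$ if and only if $r=\omega$. Among Denjoy--Carleman classes the dividing line is quasi-analyticity.

\medskip

There is a parallel question in which the order is forgotten. Ulam asked whether every Lie group acts faithfully on a countable set. For linear groups this was shown by Thomas \cite{Thomas} and Kallman \cite{Kallman}, by identifying $\C$ with a valued field. Monod \cite{Monod} treated nilpotent groups, and Monod--Thom \cite{Monod_Thom} recently settled the general case. We take the use of a valuation from this line of work. An arbitrary valuation need not give \emph{ordered} sets, and we find one that does by means of a categoricity theorem of Zilber \cite{Zilber, Bays_Zilber}.

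\medskip

{\noindent \bf Statement of Results.}
In \S~\ref{sec:orbits}--\ref{sec:valuation} we reduce the construction of actions to the construction of certain subgroups of countable index, and produce the valuation. In \S~\ref{sec:triangular} we describe the groups to which the method applies. One is the group $\Pu$, under composition, of formal series $\sum_{q>0}c_qx^q$ with real coefficients, rational exponents of bounded denominator, and positive leading coefficient. It contains the group $\Ghat$ of formal power series $c_1x+c_2x^2+\cdots$ with $c_1>0$. Another is the group $\mathcal{B}_n$ of formal diffeomorphisms of $(\R^n,0)$ whose linear part is upper triangular with positive diagonal.

\medskip

The main result is proved in \S~\ref{sec:embedding}:

\begin{embedding_theorem}
The groups $\Pu$ and $\mathcal{B}_n$, for every $n$, embed in $\Aut(\Q,<)$ and therefore in $\Homeo^+(\R)$. In particular $\G^\omega$ acts faithfully on the line.
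\end{embedding_theorem}

It follows that the real analytic diffeomorphisms of a closed ball that fix the boundary act faithfully on the line, whatever the dimension. In dimension at least $2$ the smooth ones do not, by Chen--Mann \cite{Chen_Mann}.

For $\Pu$ the argument has four steps:
\begin{enumerate}
\item find a valuation on $\R$ whose balls have countable index, together with a \emph{divisible} group of positive numbers, of countable index, all congruent to $1$;
\item pass to the series with leading term $\lambda x$, where $\lambda$ is in this group;
\item show that the series whose first coefficients have large valuation form a subgroup of countable index; and
\item order its cosets by the first coefficient whose valuation is too small.
\end{enumerate}
These are embeddings of abstract groups, and they use the axiom of choice. We show that no faithful action of $\Ghat$ on the line is Baire measurable.

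\medskip

In \S~\ref{sec:flat} we turn to smooth germs. A germ is \emph{flat} if it has the same Taylor series as the identity.

\begin{flat_theorem}
An element of $\G^\infty$ lies in the kernel of every homomorphism $\G^\infty\to\Homeo^+(\R)$ if and only if it is flat.
\end{flat_theorem}

\medskip

Calegari--Rolfsen \cite{Calegari_Rolfsen} showed that the piecewise linear homeomorphisms of a cube that fix the boundary form a left-orderable group. In an appendix we use the lemmas of \S~\ref{sec:flat} to show that in dimension at least $2$ this group has no faithful action on the line. More precisely, writing $\PL_c(\R^n)$ for the group of compactly supported PL homeomorphisms, we prove:

\begin{pl_theorem}
For $n\ge 2$, every homomorphism $\PL_c(\R^n)\to\Homeo^+(\R)$ has abelian image.
\end{pl_theorem}

\section{Countable ordered orbits}\label{sec:orbits}

Throughout the paper actions on the line preserve orientation, and finite sets count as countable. We write $[a,b]=aba^{-1}b^{-1}$, and $G'$ for the commutator subgroup of $G$.

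Let $H$ be a subgroup of $G$. A \emph{cone} for $H$ in $G$ is a subset $P\subset G$ with
$$G=P\sqcup H\sqcup P^{-1},\qquad PP\subset P,\qquad HPH\subset P.$$
If there is a cone, $H$ is called \emph{relatively convex}. Declaring $fH<gH$ whenever $f^{-1}g\in P$ then defines a $G$-invariant total order on $G/H$.

For example, suppose $H$ is normal and $G/H$ is torsion-free abelian. Then $G/H$ has an invariant total order, and the preimage of its set of positive elements is a cone.

\begin{defn}
A group is \emph{countably orderable} if it has a countable family of relatively convex subgroups, each of countable index, whose intersection is trivial.
\end{defn}

\begin{lemma}\label{lem:countably_orderable}
A countably orderable group embeds in $\Aut(\Q,<)$.
\end{lemma}
\begin{proof}
Let $H_1,H_2,\ldots$ be the subgroups. Placing the ordered sets $G/H_m$ one after another gives a countable ordered set $X$ on which $G$ acts faithfully. The lexicographic order on $X\times\Q$ is countable, dense and without endpoints, so it is isomorphic to $\Q$.
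\end{proof}

\begin{lemma}\label{lem:extension}
Let $K$ be normal in $G$, with $G/K$ countable, torsion-free and abelian. If $K$ is countably orderable, so is $G$.
\end{lemma}
\begin{proof}
Let $Q$ be a cone for $K$ in $G$. If $P$ is a cone for $H$ in $K$, then $P\cup Q$ is a cone for $H$ in $G$. If $H$ has countable index in $K$, it has countable index in $G$. So the same family of subgroups serves for $G$.
\end{proof}

Let $\Gamma$ be the mapping class group of the plane minus a Cantor set. The next construction is the one that Calegari--Chen \cite[\S~5]{Calegari_Chen} use to embed countable circularly orderable groups in $\Gamma$. All it requires is that the ordered set be countable.

\begin{lemma}\label{lem:blowup}
$\Aut(\Q,<)$ embeds in $\Homeo^+(\R)$ and in $\Gamma$.
\end{lemma}
\begin{proof}
Identify $\Q$ with the ordered set of bounded gaps of the middle thirds Cantor set $C\subset[0,1]$. Let an automorphism of $\Q$ take each gap affinely to its image. This extends uniquely to an increasing homeomorphism of $[0,1]$, and by the identity to $\R$. We obtain an action on $\R$ which is already faithful on $C$. Its product with the trivial action on $\R$ is an action on $\R^2-(C\times\{0\})$ which is faithful on the space of ends.
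\end{proof}

\section{A valuation on the real numbers}\label{sec:valuation}

Let $K=\bigcup_n\Qbar((t^{1/n}))$ be the field of Puiseux series over the algebraic numbers. It is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$. Any isomorphism gives a valuation on $\R$ whose balls about $0$ have countable index. This is the starting point for actions of linear groups on countable sets; see \cite{Monod}.

The difficulty in ordering these sets comes from dilations. The positive numbers congruent to $1$ form a subgroup of $\R_{>0}$ of countable index. However, the quotient may have torsion, and then the subgroup is not relatively convex. We need many positive numbers all of whose positive roots are congruent to $1$. In other words, the isomorphism $\C\to K$ should respect logarithms.

The following theorem provides this. It is due to Zilber \cite{Zilber}, and the proof was completed by Bays--Zilber \cite[Theorem 2.1]{Bays_Zilber}.

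\begin{thm}[Zilber, Bays--Zilber]\label{thm:Zilber}
For $i=1,2$ let $F_i$ be an algebraically closed field of characteristic zero, let $V_i$ be a $\Q$-vector space, and let $\mathrm{ex}_i:V_i\to F_i^*$ be a surjective homomorphism with infinite cyclic kernel. Suppose $F_1$ and $F_2$ have the same transcendence degree. Then there are isomorphisms $\sigma:F_1\to F_2$ of fields and $\tau:V_1\to V_2$ of groups with $\sigma\circ\mathrm{ex}_1=\mathrm{ex}_2\circ\tau$.
\end{thm}

\begin{prop}\label{prop:valuation}
There are a valuation $v:\R\to\Q\cup\{\infty\}$, a subgroup $\Lambda\subset\R_{>0}$ and a subset $\Pi\subset\R$ with the following properties.
\begin{enumerate}
\item The valuation vanishes on $\Q^*$. For every real $s$, the set $\fa_s=\{x\in\R : v(x)\ge s\}$ is a $\Q$-subspace of countable index in $\R$.
\item The set $\log\Lambda$ is a $\Q$-subspace of countable index in $\R$, and $v(\lambda-1)>0$ for all $\lambda\in\Lambda$.
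\item $\R=\Pi\sqcup\{0\}\sqcup-\Pi$. If $x,y\in\Pi$ then $x+y\in\Pi$ and $v(x+y)=\min(v(x),v(y))$. If $x\in\Pi$ and $v(y)>v(x)$ then $x+y\in\Pi$.
\end{enumerate}
In particular $\Lambda$ is closed under rational powers, and multiplication by an element of $\Lambda$ preserves both $v$ and $\Pi$.
\end{prop}
\begin{proof}
Let $\fm\subset K$ consist of the series of positive order. Each element of $\fm$ lies in some complete field $\Qbar((t^{1/n}))$, so the exponential series defines an isomorphism $\exp:\fm\to1+\fm$. Moreover $K^*$ is the direct product of $t^\Q$, $\Qbar^*$ and $1+\fm$.

Let $V_0=\{z\in\C : e^z\in\Qbar\}$, which is a countable $\Q$-vector space. Define
$$V=\Q\oplus V_0\oplus\fm,\qquad \mathrm{ex}(q,z,a)=t^q\,e^z\exp(a).$$
Then $\mathrm{ex}:V\to K^*$ is onto, with kernel $2\pi i\Z\subset V_0$. Both $\C$ and $K$ have transcendence degree $2^{\aleph_0}$. So Theorem~\ref{thm:Zilber} gives isomorphisms $\sigma:\C\to K$ and $\tau:\C\to V$ with $\sigma(e^z)=\mathrm{ex}(\tau z)$. The map $\tau$ is automatically $\Q$-linear.

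For $x\in\R$ let $v(x)$ be the order of the series $\sigma(x)$. A Puiseux series has finitely many terms of exponent less than $s$, and there are countably many possibilities for them. This proves (1).

Let $L=\R\cap\tau^{-1}(\fm)$ and $\Lambda=e^L$. Then $L$ is a $\Q$-subspace, and $\R/L$ embeds in the countable group $\Q\oplus V_0$. For $x\in L$ we have $\sigma(e^x)=\exp(\tau x)\in1+\fm$. This proves (2).

Finally, choose an invariant total order on the additive group of $\Qbar$. Let $\Pi$ be the set of nonzero $x\in\R$ for which the leading coefficient of $\sigma(x)$ is positive in this order. Two positive leading coefficients cannot cancel, and adding a series of higher order does not change the leading term. This proves (3).
\end{proof}

We fix $v$, $\Lambda$ and $\Pi$ from now on. The set $\Pi$ is unrelated to the usual order of $\R$.

\section{Triangular groups}\label{sec:triangular}

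To treat $\Pu$ and $\mathcal{B}_n$ together we isolate what we need about composition of series.

\begin{defn}
A \emph{graded group} is a group $N$ with a countable family of \emph{coordinates} $a_j:N\to\R$ and real \emph{weights} $w_j>0$, indexed by $j\in J$. We require that all coordinates of an element vanish exactly when it is the identity. We also require that $N$ is an increasing union of subgroups $N_1\subset N_2\subset\cdots$, on each of which the following hold:
\begin{enumerate}
\item for every $m$, all but finitely many $a_j$ with $w_j<m$ vanish identically;
\item $a_j(uu')=a_j(u)+a_j(u')+R_j$, where $R_j$ is a polynomial with rational coefficients in the $a_i(u)$ and $a_i(u')$ with $w_i<w_j$, and is homogeneous of weight $w_j$.
\end{enumerate}
A \emph{triangular group} is a semidirect product $N\rtimes T$ of a graded group with $T=(\R_{>0})^d$, such that $T$ preserves each $N_k$ and
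$$a_j(\lambda u\lambda^{-1})=\chi_j(\lambda)\,a_j(u),$$
where $\chi_j(\lambda)$ is a monomial $\lambda_1^{q_1}\cdots\lambda_d^{q_d}$ with rational exponents.
\end{defn}

\begin{exmp}\label{ex:Puiseux}
In $\Pu$, rational powers of a series are defined using the positive root of the leading coefficient and the binomial series. The leading exponent is a homomorphism from $\Pu$ to the multiplicative group $\Q_{>0}$. Its kernel is $N\rtimes\R_{>0}$, where $\R_{>0}$ is the group of dilations and $N$ consists of the series
$$u(x)=x\Big(1+\sum_{q>0}a_qx^q\Big).$$
Give $a_q$ the weight $q$, and let $N_k$ consist of the series with exponents in $\frac1{k!}\Z$. If $u'$ has coefficients $a'_q$, then
$$u\circ u'(x)=x\Big(1+\sum_q a'_qx^q\Big)\Big(1+\sum_p a_px^p\big(1+\sum_q a'_qx^q\big)^p\Big).$$
The binomial coefficients $\binom{p}{i}$ are rational, so condition (2) holds. Conjugation by the dilation $\lambda$ multiplies $a_q$ by $\lambda^{-q}$. Thus the kernel is a triangular group.
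\end{exmp}

\begin{exmp}\label{ex:formal}
We have $\mathcal{B}_n=N\rtimes(\R_{>0})^n$, where $N$ consists of the formal maps $u=(u_1,\ldots,u_n)$ with
$$u_i=x_i+\sum_\alpha a_{i,\alpha}x^\alpha.$$
Here $x^\alpha$ runs over the variables $x_l$ with $l>i$ and all monomials of degree at least $2$. Choose numbers $1\le\omega_1<\cdots<\omega_n<2$, and give $a_{i,\alpha}$ the weight $\alpha\cdot\omega-\omega_i$. These weights are positive, and only finitely many lie below any bound. Take $N_k=N$ for all $k$.

Each coefficient of a composition $uu'$ is an integer polynomial in the coefficients of $u$ and $u'$. It is homogeneous of the correct weight, since conjugation by $\mathrm{diag}(s^{\omega_1},\ldots,s^{\omega_n})$ is an automorphism for every $s>0$. Setting $u$ or $u'$ equal to the identity shows that each term other than $a_j(u)$ and $a_j(u')$ has at least two factors, so involves only lower weights. Diagonal matrices multiply each coefficient by a monomial. Thus $\mathcal{B}_n$ is a triangular group.
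\end{exmp}

\section{Embedding germs in $\Homeo^+(\R)$}\label{sec:embedding}

This section is devoted to the following theorem.

\begin{thm}[Embedding]\label{thm:embedding}
The groups $\Pu$ and $\mathcal{B}_n$, for every $n$, embed in $\Aut(\Q,<)$ and therefore in $\Homeo^+(\R)$. In particular $\G^\omega$ acts faithfully on the line.
\end{thm}

\begin{cor}\label{cor:examples}
Each of the following groups embeds in $\Homeo^+(\R)$ and in $\Gamma$:
\begin{enumerate}
\item any subgroup of $\G^\infty$ with no nontrivial flat element;
\item the group of germs at $0$ of semialgebraic homeomorphisms of $[0,\infty)$;
\item the group of real analytic diffeomorphisms of $M$ that fix $\partial M$ pointwise, for any connected real analytic manifold $M$ with nonempty boundary.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:blowup} it suffices to embed them in $\Pu$ or $\mathcal{B}_n$. For (1) take the Taylor series. For (2), a semialgebraic germ is the sum of a unique convergent Puiseux series.

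For (3), choose coordinates at a boundary point in which $M$ is $\{x_n\ge0\}$. The derivative at this point fixes the first $n-1$ basis vectors and has positive $(n,n)$ entry, so the Taylor series lies in $\mathcal{B}_n$. It determines the diffeomorphism by analytic continuation.
\end{proof}

Fix a triangular group $B=N\rtimes T$, and let $B_0=N\rtimes\Lambda^d$. Extend the coordinates to $B_0$ by $a_j(u\lambda)=a_j(u)$. Choose a total order on $J$ along which the weights do not decrease, and fix a positive integer $m$.

\begin{defn}
An index $j$ is \emph{bad} for $f\in B_0$ if $w_j<m$ and $v(a_j(f))<mw_j$.
\end{defn}

Each element has finitely many bad indices. Let $H_m$ be the set of elements with none. Let $P_m$ be the set of $f\notin H_m$ whose first bad index $j$ satisfies $a_j(f)\in\Pi$.

\begin{lemma}\label{lem:congruence}
Let $f,g\in B_0$ and $w_j<m$. Suppose no index before $j$ is bad for $f$ or $g$. Then no index before $j$ is bad for $fg$, and there is $\chi\in\Lambda$ with
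$$a_j(fg)\equiv a_j(f)+\chi\,a_j(g)\pmod{\fa_{mw_j}}.$$
\end{lemma}
\begin{proof}
Write $f=u\lambda$ and $g=u'\lambda'$, so that $fg=u(\lambda u'\lambda^{-1})\lambda\lambda'$. Then
$$a_j(fg)=a_j(f)+\chi_j(\lambda)a_j(g)+R_j,$$
where $R_j$ is evaluated at the numbers $a_i(f)$ and $\chi_i(\lambda)a_i(g)$ with $w_i<w_j$. Since $\Lambda$ is closed under rational powers, every $\chi_i(\lambda)$ lies in $\Lambda$ and so has valuation $0$. The indices $i$ come before $j$, so these numbers have valuation at least $mw_i$. As $R_j$ is homogeneous of weight $w_j$ with rational coefficients, $v(R_j)\ge mw_j$.

This proves the congruence. Applying it to each index before $j$ proves the first assertion.
\end{proof}

\begin{lemma}\label{lem:inverse}
An element $f\in B_0$ has a bad index if and only if $f^{-1}$ does. In that case they have the same first bad index, and exactly one of them lies in $P_m$.
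\end{lemma}
\begin{proof}
Let $j$ be the first index which is bad for at least one of $f$ and $f^{-1}$. By Lemma~\ref{lem:congruence} we have $\chi\,a_j(f^{-1})\equiv-a_j(f)$ modulo $\fa_{mw_j}$. So $j$ is bad for both. By Proposition~\ref{prop:valuation}, $a_j(f^{-1})\in\Pi$ if and only if $-a_j(f)\in\Pi$.
\end{proof}

These two lemmas show that for any initial segment of $J$, the elements with no bad index in that segment form a subgroup. In particular $H_m$ is a subgroup.

\begin{lemma}\label{lem:cone}
$P_m$ is a cone for $H_m$ in $B_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:inverse} gives $B_0=P_m\sqcup H_m\sqcup P_m^{-1}$. It remains to show that $fg\in P_m$ whenever $f,g\in P_m\cup H_m$ are not both in $H_m$.

Let $j$ be the first index which is bad for at least one of $f$ and $g$, and put $\fa=\fa_{mw_j}$. Each of the terms $a_j(f)$ and $\chi\,a_j(g)$ in Lemma~\ref{lem:congruence} lies either in $\fa$ or in $\Pi\setminus\fa$, and at least one lies in $\Pi\setminus\fa$. By Proposition~\ref{prop:valuation}(3) their sum lies in $\Pi\setminus\fa$, and so does every number congruent to it modulo $\fa$. Hence $j$ is the first bad index of $fg$, and $a_j(fg)\in\Pi$.
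\end{proof}

\begin{lemma}\label{lem:index}
$H_m$ has countable index in $B_0$.
\end{lemma}
\begin{proof}
The group $B_0$ is the union of the countably many subgroups $N_k\rtimes\Lambda^d$. So it suffices to show that $H_m$ meets each of them in a subgroup of countable index.

Put $D_0=N_k\rtimes\Lambda^d$. Only finitely many indices $j_1<\cdots<j_l$ can be bad for an element of $D_0$. Let $D_i\subset D_0$ be the subgroup of elements for which none of $j_1,\ldots,j_i$ is bad. Then $D_l=D_0\cap H_m$.

Let $j=j_i$, and suppose $f,g\in D_{i-1}$ satisfy $a_j(f)\equiv a_j(g)$ modulo $\fa_{mw_j}$. Applying Lemma~\ref{lem:congruence} to the product $g=f\cdot(f^{-1}g)$ gives $a_j(f^{-1}g)\in\fa_{mw_j}$. That is, $f^{-1}g\in D_i$. Since $\R/\fa_{mw_j}$ is countable, $D_i$ has countable index in $D_{i-1}$. Hence $D_l$ has countable index in $D_0$.
\end{proof}

\begin{prop}\label{prop:triangular}
Every triangular group is countably orderable.
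\end{prop}
\begin{proof}
By Lemmas~\ref{lem:cone} and \ref{lem:index}, each $H_m$ is relatively convex of countable index in $B_0$. If $f$ lies in every $H_m$, then $v(a_j(f))\ge mw_j$ for all large $m$. So all coordinates of $f$ vanish, and $\bigcap_mH_m=\Lambda^d$.

Let $\Lambda_m=\{\lambda\in\Lambda:\log\lambda\in\fa_m\}$. The subgroup $N\rtimes\Lambda_m^d$ is normal in $B_0$, and the quotient is a countable $\Q$-vector space. So these subgroups are also relatively convex of countable index, and their intersection is $N$. The two families together show that $B_0$ is countably orderable.

Finally, $B/B_0\cong(\R/\log\Lambda)^d$ is a countable $\Q$-vector space, and Lemma~\ref{lem:extension} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
By Example~\ref{ex:formal} and Proposition~\ref{prop:triangular}, $\mathcal{B}_n$ is countably orderable. By Example~\ref{ex:Puiseux}, $\Pu$ has a normal triangular subgroup with quotient $\Q_{>0}$, so it is countably orderable by Lemma~\ref{lem:extension}. Now apply Lemmas~\ref{lem:countably_orderable} and \ref{lem:blowup}. Taking Taylor series embeds $\G^\omega$ in $\Ghat\subset\Pu$.
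\end{proof}

The group $\Ghat$ is a connected Polish group in the topology of convergence of coefficients. Its faithful actions are necessarily wild:

\begin{prop}
Every Baire measurable homomorphism $\Ghat\to\Homeo^+(\R)$ has metabelian image, and so is not injective.
\end{prop}
\begin{proof}
A Baire measurable homomorphism between Polish groups is continuous, by Pettis' theorem. So orbits are connected, and each is a point or an open interval. Let $I$ be an open orbit and $y\in I$.

The normal subgroups $\Ghat_k=\{x+O(x^{k})\}$ eventually lie in any neighborhood of the identity. So for large $k$ the orbit $\Ghat_k\,y$ is relatively compact in $I$, and its supremum is fixed by $\Ghat_k$. By normality and transitivity, $\Ghat_k$ acts trivially on $I$.

Thus the action on $I$ is a transitive action of the connected solvable Lie group $\Ghat/\Ghat_k$. By Lie's classification it is conjugate to an affine action; see \cite[\S~4.1]{Ghys}. Hence $\Ghat''$, which is nontrivial, acts trivially on every orbit.
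\end{proof}

\section{Flat germs}\label{sec:flat}

Let $F\subset\G^\infty$ be the subgroup of flat germs.

\begin{thm}[Flat Kernel]\label{thm:flat}
An element of $\G^\infty$ lies in the kernel of every homomorphism $\G^\infty\to\Homeo^+(\R)$ if and only if it is flat.
\end{thm}

Since $\G^\infty\subset\G^r$ for $r\le\infty$, none of these groups acts faithfully on the line.

The actions in \S~\ref{sec:embedding} came from subgroups of countable index, and the obstruction is that $F$ has none. We use this together with H\"older's theorem to separate the supports of commuting subgroups. This strategy follows Militon \cite{Militon} and Chen--Mann \cite{Chen_Mann}.

\begin{defn}
A group is \emph{countably abelian} if each of its actions on a countable set has abelian image.
\end{defn}

The first lemma is a form of the familiar double commutator trick of Higman and Epstein.

\begin{lemma}\label{lem:displace}
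Let $a,b\in G$. Suppose every subgroup of countable index in $G$ contains an element $s$ such that $sas^{-1}$ commutes with $b$. Then $[a,b]$ acts trivially in every action of $G$ on a countable set.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer of a point. Put $H_1=H\cap b^{-1}Hb$ and $H_2=H_1\cap a^{-1}H_1a$. These have countable index, so we may choose $s\in H_2$ as in the hypothesis. Then $[a,s]\in H_1$, and therefore $[[a,s],b]\in H$. Since $sa^{-1}s^{-1}$ commutes with $b$, this element equals $[a,b]$.
\end{proof}

For an element or a group acting on the line, $\supp$ denotes the open set of points that it moves.

\begin{lemma}\label{lem:disjoint}
Let a group act on the line, and let $A$ and $B$ be commuting subgroups, both countably abelian. Then $\supp A''$ and $\supp B'$ are disjoint.
\end{lemma}
\begin{proof}
For $f\in A$, the group $B$ permutes the countably many components of $\supp f$. So $B'$ preserves each of them. The same holds with $A$ and $B$ exchanged.

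Let $g\in B'$ and let $I$ be a component of $\supp g$. Then $A'$ preserves $I$. If $f\in A'$ moves a point of $I$, the component of $\supp f$ through that point is contained in $I$ and is preserved by $g$. Since $g$ has no fixed point in $I$, this component is all of $I$. So the image of $A'$ in $\Homeo^+(I)$ acts freely. By H\"older's theorem it is abelian, and $A''$ acts trivially on $I$.
\end{proof}

From now on we write germs in the coordinate $y=-\log x$, so that they are germs at $+\infty$ and dilations become translations. Call a smooth function $\phi$ \emph{negligible} if $\phi^{(k)}(y)=O(e^{-Ny})$ as $y\to\infty$, for all $k,N\ge0$. Then $F$ consists of the germs $\id+\phi$ with $\phi$ negligible.

Let $U\subset\R/\Z$ be an open arc of length at most $1/2$. Let $F_U\subset F$ consist of the germs which are the identity outside the preimage of some compact subarc of $U$. The displacement of an element of $F$ tends to zero, so $F_U$ is normal in $F$. Translation by $t$ conjugates $F_U$ to $F_{U+t}$, and the groups attached to disjoint arcs commute.

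We will cut germs into pieces as follows. Let $f=\id+\phi\in F$, and let $\rho_1,\ldots,\rho_l$ be functions with sum $1$ such that each $\rho_i\phi$ is smooth and negligible. Put $\phi_i=(\rho_1+\cdots+\rho_i)\phi$ and $\phi_0=0$. Then
\begin{equation}\label{eq:fragment}
f=f_1f_2\cdots f_l,\qquad f_i=(\id+\phi_{i-1})^{-1}(\id+\phi_i)\in F,
\end{equation}
and $f_i$ fixes every point where $\rho_i\phi$ vanishes. Taking a smooth $\Z$-periodic partition of unity shows that for every $\epsilon>0$, the group $F$ is generated by the $F_U$ with $U$ of length at most $\epsilon$.

\begin{lemma}\label{lem:F_U}
Each $F_U$ is countably abelian.
\end{lemma}
\begin{proof}
Let $f=\id+\phi$ and $g=\id+\psi$ lie in $F_U$, and suppose both are supported over the compact arc $C\subset U$. We cut them into pieces so fine that a flat flow can displace them. Let $U_n=U_0+n$ be the lifts of $U$ to $\R$, and let $C_n\subset U_n$ be the lifts of $C$.

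Since $\phi$ and $\psi$ are negligible, there are integers $N_n\to\infty$ such that for large $n$ their derivatives of order at most $N_n$ are bounded by $e^{-N_n^2n}$ on $U_n$. Put $\delta_n=e^{-N_nn}$.

Choose a smooth partition of unity $\theta_1,\ldots,\theta_l$ on $\R/\Z$, with $\theta_i$ supported in an arc $E_i$ of length less than $1/10$. Put $\rho_i(y)=\theta_i(y/\delta_n)$ for $y\in U_n$. For fixed $k$, the $k$th derivatives of $\rho_i\phi$ and $\rho_i\psi$ on $U_n$ are
$$O\big(\delta_n^{-k}e^{-N_n^2n}\big)=O\big(e^{-N_n(N_n-k)n}\big),$$
so these functions, extended by zero, are negligible. By (\ref{eq:fragment}) we can write $f=f_1\cdots f_l$ and $g=g_1\cdots g_l$ in $F_U$, where $f_i$ and $g_i$ move only points $y\in C_n$ with $y/\delta_n\in E_i$ modulo $\Z$.

It suffices to show that each $[f_i,g_j]$ acts trivially in every action of $F_U$ on a countable set. If $E_i$ and $E_j$ are disjoint, this commutator is trivial. Otherwise $E_i\cup E_j$ is an arc of length less than $1/5$.

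Let $\beta$ be a smooth function on $\R/\Z$, with compact support in $U$, which equals $1$ near $C$. Let $X^t$ be the flow of the vector field that equals $\delta_n\beta(y)\,\partial_y$ on $U_n$ and vanishes elsewhere. On $U_n$ the map $X^t$ is the time $t\delta_n$ map of the flow of $\beta\,\partial_y$. Its $C^k$ distance from the identity there is $O(\delta_n)$, so $X^t\in F_U$ for every $t$.

For fixed $t$ and large $n$, the map $X^t$ is translation by $t\delta_n$ on $C_n$. So if $1/4<t<3/4$, the germs $X^tf_iX^{-t}$ and $g_j$ have disjoint supports, and they commute. If $H$ has countable index in $F_U$, then $\{t:X^t\in H\}$ has countable index in $\R$. It is therefore dense, and meets $(1/4,3/4)$. Lemma~\ref{lem:displace} completes the proof.
\end{proof}

We also need a theorem of Sergeraert \cite{Sergeraert}: the group $F$ is perfect.

\begin{lemma}\label{lem:F}
Every action of $F$ on a countable set is trivial. Moreover $F$ is generated by the normal subgroups $F_U''$, where $U$ has length at most $1/4$.
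\end{lemma}
\begin{proof}
The group $F$ is generated by the normal subgroups $F_U$ with $U$ of length at most $1/16$. Any two of these either commute, or lie in a common $F_W$ with $W$ of length at most $1/8$. By Lemma~\ref{lem:F_U}, any action of $F$ on a countable set has abelian image. Since $F$ is perfect, the action is trivial.

The same observation shows that $F'$ is generated by the normal subgroups $F'_W$ with $W$ of length at most $1/8$. Repeating it shows that $F=F''$ is generated by the $F''_U$ with $U$ of length at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Composing the Taylor series $\G^\infty\to\Ghat$ with the embedding of Theorem~\ref{thm:embedding} gives an action whose kernel is exactly $F$. So we must show that $F$ acts trivially in every action of $\G^\infty$ on the line.

Suppose it does not. By Lemma~\ref{lem:F} there is an arc $U$ of length at most $1/4$ for which $\supp F''_U$ is nonempty. Let $I$ be a component of this set. The group $F$ permutes the countably many components, so by Lemma~\ref{lem:F} it preserves $I$. Hence $I$ is a component of $\supp F$.

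The translations $y\mapsto y+t$ normalize $F$, so they permute the countably many components of $\supp F$. Those that preserve $I$ form a subgroup of countable index in $\R$, which contains some $t\in(1/4,3/4)$. Then $I$ lies in both $\supp F''_U$ and $\supp F''_{U+t}$. But $U$ and $U+t$ are disjoint, and this contradicts Lemmas~\ref{lem:disjoint} and \ref{lem:F_U}.
\end{proof}

Between $\G^\omega$ and $\G^\infty$ lie the Denjoy--Carleman groups. Let $M=(M_k)$ be a positive sequence with $M_0=1$ and $M_k/k!$ logarithmically convex. The germs $f\in\G^\infty$ which satisfy $|f^{(k)}(x)|\le A^{k+1}M_k$ near $x=0$, for some $A$ and all $k$, form a group $\G^M$; see \cite[\S~4]{Bierstone_Milman}. The class is \emph{quasi-analytic} if $\sum M_{k-1}/M_k=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}, a germ in a quasi-analytic class is determined by its Taylor series.

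\begin{cor}
$\G^M$ embeds in $\Homeo^+(\R)$ if and only if the class is quasi-analytic.
\end{cor}
\begin{proof}
The quasi-analytic case follows from Corollary~\ref{cor:examples}(1). For the converse we use the standard separability argument for commuting subgroups; compare \cite{Mann}.

Suppose the class is not quasi-analytic. By \cite[Theorem 1.3.5]{Hormander}, for every nonincreasing summable sequence of positive numbers $b_k$ there is a nonzero smooth function $u$, supported in $[0,\sum b_k]$, with $|u^{(k)}|\le2^k/(b_0\cdots b_k)$. Take $b_0=\eta$ and $b_k=\min(\eta,M_{k-1}/M_k)$ with $\eta$ small. This gives functions with arbitrarily small support and $|u^{(k)}|\le A_\eta2^kM_k$.

After translating and scaling, we get nonzero $u_n$ with compact support in $(2^{-n-1},2^{-n})$ and $|u_n^{(k)}|\le2^{k-n}M_k$. Let $\tilde u_n$ be a small translate of $u_n$, supported in the same interval, which does not vanish at the right endpoint of the support of $u_n$. For $S\subset\N$ put
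$$f_S=\id+\sum_{n\in S}u_n,\qquad g_S=\id+\sum_{n\in S}\tilde u_n.$$
These are elements of $\G^M$. The germs $f_S$ and $g_{S'}$ commute if $S\cap S'$ is finite. If $S$ is infinite then $f_S$ and $g_S$ do not commute, since $g_S$ does not preserve the support of $f_S$ in any neighborhood of $0$.

Take an uncountable family of infinite sets $S$ with pairwise finite intersections. Suppose $\G^M$ embeds in $\Homeo^+(\R)$. This group is separable and metrizable, so some $g_S$ is a limit of elements $g_{S'}$ with $S'\ne S$. Then $g_S$ commutes with $f_S$, a contradiction.
\end{proof}

\appendix

\section{Piecewise linear groups}

\begin{thm}[PL]\label{thm:PL}
For $n\ge 2$, every homomorphism $\PL_c(\R^n)\to\Homeo^+(\R)$ has abelian image.
\end{thm}

The analogous statements for homeomorphisms, and for $C^r$ diffeomorphisms with $r\ne n+1$, are due to Militon \cite{Militon} and Chen--Mann \cite{Chen_Mann}.

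Write $G=\PL_c(\R^n)$. A \emph{box} is a product of $n$ bounded open intervals. For a box $U$, let $G_U$ consist of the elements with compact support in $U$. Since $U$ is PL homeomorphic to $\R^n$, the group $G_U$ is isomorphic to $G$. It can move any compact subset of $U$ into any nonempty open subset of $U$.

\begin{lemma}\label{lem:PL_countable}
$G$ is countably abelian, and $G''=G'$.
\end{lemma}
\begin{proof}
Let $a,b\in G$. Conjugating by a dilation, we may assume they are supported in a cube $Q$ of diameter less than $1$. For each $t\in[0,1]$ choose $g_t\in G$ which agrees with translation by $te_1$ on the $10$-neighborhood of $Q$.

A subgroup of countable index contains $h=g_t^{-1}g_{t'}$ for some $t<t'$. On the $9$-neighborhood of $Q$ this is translation by $(t'-t)e_1$. So some power $s$ of $h$ translates $Q$ by a distance between $1$ and $2$, and then $Q$, $sQ$ and $s^2Q$ are disjoint. Lemma~\ref{lem:displace} gives the first assertion. The identity $[a,b]=[[a,s],[b,s^2]]$ gives the second.
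\end{proof}

Fix an action of $G$ on the line, and put $S_U=\supp G_U'$. By Lemmas~\ref{lem:disjoint} and \ref{lem:PL_countable}, the sets $S_U$ and $S_V$ are disjoint whenever the boxes $U$ and $V$ are.

\begin{lemma}\label{lem:PL_meets}
If $V\subset U$ are boxes, then every component of $S_U$ meets $S_V$.
\end{lemma}
\begin{proof}
Let $I$ be a component of $S_U$. Some commutator $[a,b]$ with $a,b\in G_U$ moves a point of $I$. Let $C\subset U$ be a compact set containing the supports of $a$ and $b$, and choose $g\in G_U$ with $gC\subset V$. Choose $s\in G_U$ moving the support of $g$ off $C$. Then $h=[g,s]$ agrees with $g$ on $C$. Since $h\in G'_U$, it preserves $I$. So $h[a,b]h^{-1}$ lies in $G'_V$ and moves a point of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Suppose the image is not abelian. Then $S_U$ is nonempty for all large boxes, and so for every box by Lemma~\ref{lem:PL_meets}.

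Since $n\ge2$, we can choose three disjoint boxes $D_1,D_2,D_3$ in $D=(0,1)^{n-1}$. Put
$$U=(0,1)\times D,\qquad V=(2,3)\times D,\qquad W_i=(0,3)\times D_i.$$
Let $I$ be a component of $S_U$. By Lemma~\ref{lem:PL_meets}, applied to $U\cap W_i\subset U$, it contains a point $y_i\in S_{W_i}$ for each $i$. The sets $S_{W_i}$ are disjoint, so after relabeling $y_1<y_2<y_3$.

The component of $S_{W_2}$ through $y_2$ avoids $y_1$ and $y_3$, so it is contained in $I\subset S_U$. By Lemma~\ref{lem:PL_meets} it also meets $S_{V\cap W_2}\subset S_V$. This is impossible, since $U$ and $V$ are disjoint.
\end{proof}

We close with two questions. The proof of Theorem~\ref{thm:embedding} uses that the set of exponents is countable, and the action it produces is unrelated to the action of the germs near $0$.

\begin{quest}
Does the group of formal series $\sum c_qx^q$ with positive leading coefficient and positive \emph{real} exponents tending to infinity embed in $\Homeo^+(\R)$?
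\end{quest}

\begin{quest}
Is there a homomorphism $\G^\omega\to\Homeo([0,\infty))$ which sends each germ to one of its representatives?
\end{quest}

\end{document}
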